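\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\D}{\partial}
\newcommand{\gammab}{\bar\gamma}
\newcommand{\chib}{\bar\chi}
\newcommand{\Hb}{\bar H}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}

\title{Static black holes with an event horizon of prescribed geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct static, asymptotically flat spacetimes whose event horizon has
prescribed intrinsic geometry and any number of components. Under the weak
energy condition we determine exactly which geometries and masses occur: the
operator $-\Delta+\kappa$, with $\kappa$ the Gauss curvature, must be positive on
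each component, and, apart from the Schwarzschild case, the mass must exceed the
Penrose bound. The spatial metric comes from the parabolic scalar curvature
equation, and the static potential from a convexity argument along the same
foliation. Earlier work prescribes the geometry of a connected apparent horizon
on a single time slice.
\end{abstract}

\maketitle

\section{Introduction}

In this work a black hole is described by its entire exterior spacetime. Let
$\Sigma$ be a disjoint union of $N\geq1$ two-spheres. A \textit{static black
hole} with horizon $\Sigma$ consists of the following. (1) A connected
three-manifold $M$ with boundary $\Sigma$ and one end, which is diffeomorphic to
the complement of a ball in $\R^3$. (2) A metric $g$ with integrable scalar
curvature $R$, and a function $V$, such that the derivatives of order $j\geq 0$ of
$g_{kl}-\delta_{kl}$ and $V-1$ are $O(r^{-1-j})$ in the end. We require that
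$V>0$ in the interior, and that on each component of $\Sigma$ the function $V$
vanishes and $|\nabla V|$ is a positive constant. We also require that $g$ and
$V$ extend smoothly to the double of $M$, as an even metric and an odd function.
In particular $\Sigma$ is totally geodesic.

The spacetime metric is $-V^2d\tau^2+g$. The Einstein equations determine its
mass density $\rho$ and stress tensor $T$ by $R=16\pi\rho$ and
\[
 Q(V)\equiv V\Ric-\nabla^2V+(\Delta V)g=8\pi V(\rho g+T).
\]
Note that $\tr Q=RV+2\Delta V$. The null energy condition is $Q\geq0$;
see~\cite{WWZ}. The weak, strong and dominant energy conditions are obtained by
adding to this, respectively,
\[
 R\geq0,\qquad \Delta V\geq0,\qquad Q\leq RVg.
\]

The surface $\Sigma$ is a cross section of the event horizon. Indeed, let $s$ be
the distance from a component of $\Sigma$ and write $V=ks(1+s^2p)$, with $k$
constant and $p$ even in $s$. In the coordinates $X=s\cosh k\tau$,
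$Y=s\sinh k\tau$ one has
\[
 -V^2d\tau^2+ds^2=dX^2-dY^2-(2p+s^2p^2)(X\,dY-Y\,dX)^2 .
\]
The spacetime therefore extends smoothly across the bifurcate Killing horizon
$X^2=Y^2$. Every point with $V>0$ can signal to infinity, and no point beyond the
future horizon can. All cross sections of that horizon are isometric to $\Sigma$.

Horizons of prescribed geometry have been studied at the level of time symmetric
initial data. Building on Bartnik's work~\cite{Ba}, Smith~\cite{S1} realized
every metric of positive Gauss curvature $\kappa$ on $\Sphere^2$ as an apparent
horizon, with a prescribed small mass density. In~\cite{S2} he weakened the
hypothesis to positivity of the first eigenvalue $\lambda_1$ of
\[
 L=-\Delta+\kappa .
\]
Mantoulidis and Schoen~\cite{MS} showed that under this hypothesis the mass can
be any number above the bound $\sqrt{|\Sigma|/16\pi}$ given by the Penrose
inequality~\cite{HI},~\cite{Br}. Chau and Martens~\cite{CM} added the case
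$\lambda_1=0$, and Miao and Xie~\cite{MX} obtained vacuum data with almost
optimal mass when $\kappa>0$. In all of these works $N=1$, and the geometry is
prescribed at one instant only. It is not expected to persist in the
evolution~\cite{MS}, and the event horizon is not identified.

For static spacetimes, the only vacuum black hole is that of
Schwarzschild~\cite{I},~\cite{BM}. Geroch and Hartle~\cite{GH} found many
distorted static vacuum solutions \textit{near} a horizon. These can be made
asymptotically flat by cutting off the distortion, as in~\cite{FK}, but a cutoff
gives no control of the sign of the matter it creates. We are led to the
following problem: \textit{Given a metric $h$ on $\Sigma$ and a number $m$,
decide whether some static black hole obeying the energy conditions has horizon
$(\Sigma,h)$ and mass $m$.}

To attack it we write
\begin{equation}\label{eq:form}
 g=u^2dt^2+\gamma,\qquad V=V_0\,w(t),
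\end{equation}
where the level sets of $t$ have positive mean curvature. The sign of $R$ is
controlled by multiplying $u$ by a function of $t$, and the sign of $Q$ by making
$w$ grow rapidly. Rapid growth may seem incompatible with $V\to1$. However, the
logarithmic derivative of the Schwarzschild potential is unbounded near $r=2m$, so
a Schwarzschild exterior can be attached however fast $w$ has grown. One has

\begin{maintheorem}
Let $h$ be a metric on $\Sigma$, of total area $|\Sigma|$.
\begin{enumerate}
\item[(i)] Suppose that $\lambda_1>0$ on each component and that
$m>\sqrt{|\Sigma|/16\pi}$. Then on the complement of $N$ balls in $\R^3$ there is
a static black hole with horizon $(\Sigma,h)$ which satisfies the weak and strong
energy conditions and is the Schwarzschild spacetime of mass $m$ outside a
compact subset of $M$. Its mass density vanishes near $\Sigma$.
\item[(ii)] Conversely, suppose that a static black hole of ADM mass $m$ with
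horizon $(\Sigma,h)$ satisfies the weak energy condition. Then $\lambda_1>0$ on
each component, and $m\geq\sqrt{|\Sigma|/16\pi}$. Equality holds only if $N=1$
and $h$ is round.
\item[(iii)] For an arbitrary $h$ and $m>\sqrt{|\Sigma|/16\pi}$, the conclusion
of (i) holds without the weak energy condition and the statement about the
density.
\end{enumerate}
\end{maintheorem}

The equality case is realized by the Schwarzschild spacetime, so (i) and (ii)
classify the pairs $(h,m)$ completely. The slice $\tau=0$ in (i) is black hole
initial data with $\rho\geq0$. Thus the existence of the data of~\cite{MS}, with
the same range of masses, extends to static spacetimes and to any number of
components. In particular, the counterexample in~\cite{MS} to Gibbons' form of
the hoop conjecture can be taken to be a static event horizon. By (ii), the
horizons with $\lambda_1=0$ of~\cite{CM} have no static realization obeying the
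weak energy condition.

Parts (i) and (iii) follow from a more general result, Theorem~\ref{thm:last}, in
which a whole neighborhood of the horizon is prescribed. That theorem also
decides which local static black holes, such as those of~\cite{GH}, have
asymptotically flat completions obeying the null, weak and strong energy
conditions (Corollary~\ref{cor:germ}).

Some remarks on the matter are in order. It is defined by the Einstein equations,
and no equation of state is imposed. We do not prescribe $\rho$ on all of $M$.
Nevertheless, any compact part of the data of~\cite{S1}, with its prescribed
density, can be retained if the mass is taken large. Finally, the pressures in
our construction are large, so the dominant energy condition will in general fail
for the spacetime. We do not classify horizons under that condition, but in
Theorem~\ref{thm:dec} we show that it can be met for all the metrics considered
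in~\cite{S1}, that is, when $N=1$ and $\kappa>0$.

The paper is organized as follows. In the next section we record two tools that
come from the parabolic scalar curvature equation. Section~3 treats the potential
and proves part (ii). In the last section we first merge the components of the
horizon at an arbitrarily small cost in area, and then assemble the spacetime.

\section{The parabolic scalar curvature equation}

Near a compact regular level set, or \textit{leaf}, of a function $t$, the flow
of $\nabla t/|\nabla t|^2$ puts the metric in the form~\eqref{eq:form} with
$u=1/|\nabla t|$. Let $\chib=\frac12\D_t\gamma$ and $\Hb=\tr_\gamma\chib$. With
respect to the normal $\nu=u\nabla t$, the leaves have second fundamental form
$\chi=\chib/u$ and mean curvature $H=\Hb/u$. The variation of the mean curvature
is
\begin{equation}\label{eq:var}
 \D_tH=-\Delta_\gamma u-\left(|\chi|^2+\Ric(\nu,\nu)\right)u .
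\end{equation}
By the Gauss equation this is equivalent to
\begin{equation}\label{eq:par}
 \D_tH=Lu-\tfrac12\left(R+H^2+|\chi|^2\right)u,
\end{equation}
where $L$ is the operator of the leaf. When $\Hb>0$ this is the parabolic
equation for $u$ used in~\cite{Ba},~\cite{S1}. We only need an inequality for
$R$, and for that it suffices to rescale $u$. Large lapses are used in the same
way in~\cite{MS}.

\begin{lemma}\label{lem:b}
Let $b(t)>0$. The metric $b^{-1}u^2dt^2+\gamma$ has leaves of mean curvature
$\sqrt b\,H$, and its scalar curvature is
\[
 R_b=2(1-b)\frac{Lu}{u}+bR-b'\frac Hu .
\]
\end{lemma}

\begin{proof}
Solve~\eqref{eq:par} for $R$, and replace $u,H,\chi$ by
$u/\sqrt b,\sqrt b\,H,\sqrt b\,\chi$.
\end{proof}

The next lemma joins two given regions. Its ingredients, a conformal path and
Moser's trick, are taken from~\cite{MS}. We write $\gammab$ for the unit round
metric.

\begin{lemma}\label{lem:connect}
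For $j=0,1$ let $u_j^2dt^2+\gamma_j(t)$ be a metric with $H>0$, defined on a
neighborhood of $\Sphere^2\times\{j\}$. Suppose that $\gamma_0(0)$ has smaller
area than $\gamma_1(1)$. Then there is a metric $u^2dt^2+\gamma$ on
$\Sphere^2\times[0,1]$ with $H>0$ which equals the first metric near $t=0$ and,
up to a diffeomorphism of $\Sphere^2$, the second near $t=1$. If both given
metrics satisfy $Lu>0$, or both satisfy $\kappa>0$, the same can be arranged for
the new metric.
\end{lemma}

\begin{proof}
By uniformization we may assume $\gamma_j(j)=e^{2f_j}\gammab$. Join these metrics
by interpolating linearly between $f_0$ and $f_1$. For $e^{2f}\gammab$ the
quadratic form of $L$ is
\[
 \int\left(|\nabla\phi|^2_{\gammab}+(1-\Delta_{\gammab}f)\phi^2\right)dA_{\gammab},
\]
and $\kappa$ has the sign of $1-\Delta_{\gammab}f$. Both expressions are affine
in $f$. Hence each of the conditions $\lambda_1>0$ and $\kappa>0$ holds along the
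path if it holds at the ends. Note that $Lu>0$ implies $\lambda_1>0$, as one sees
by integrating against the first eigenfunction.

The two conditions are open and scale invariant. We may therefore modify the path
so that it equals $\gamma_j(t)$ near $t=j$, and then multiply it by a function of
$t$, equal to $1$ near the ends, so that its area $A(t)$ satisfies $A'>0$.

Let $0\leq\zeta(t)\leq1$ be equal to $1$ near the ends and supported where
$\Hb>0$. Then $\Hb^*=\zeta\Hb+(1-\zeta)A'/A$ is positive and has the same
integral as $\Hb$ over each leaf. Solve $\Delta_\gamma\psi=\Hb^*-\Hb$ with $\psi$
of mean zero, and pull the path back by the flow of $\nabla\psi$. This replaces
$\Hb$ by the pullback of $\Hb^*$. The flow is the identity near $t=0$ and is
independent of $t$ near $t=1$.

Any positive $u$ matching the given lapses now gives $H>0$. If $\lambda_1>0$
along the path, then for each $t$ the set of positive $u$ with $Lu>0$ is convex
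and contains the first eigenfunction. Since the condition is open in $t$, a
partition of unity in $t$ gives a matching $u$ with $Lu>0$.
\end{proof}

\section{The static potential}

For a function $t$ put $P(t)=(\Delta t)g-\nabla^2t$. At a regular point
$P(\nu,\nu)=H|\nabla t|$. We call $t$ \textit{mean convex} if $H>0$ at its
regular points and $P(t)$ is positive definite at its critical points. For any
$V_0>0$ and $w=w(t)$, the product rule gives
\begin{equation}\label{eq:product}
 Q(V_0w)=wQ(V_0)+V_0\left(w''G+w'B\right),
\end{equation}
where
\begin{align*}
 G&=|\nabla t|^2g-dt\otimes dt,\\
 B&=P(t)+2\langle\nabla t,\nabla\log V_0\rangle g
    -dt\otimes d\log V_0-d\log V_0\otimes dt .
\end{align*}
We shall also use the identity
\begin{equation}\label{eq:Qnn}
 Q(V)(\nu,\nu)=V\Ric(\nu,\nu)+\Delta_\gamma V+H\nu(V).
\end{equation}

The first lemma rests on the familiar device of composing a mean convex function
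with a very convex one; compare~\cite{G}.

\begin{lemma}\label{lem:w}
Let $t$ be mean convex on a compact region $\{t\geq t_1\}$. Let $V_0>0$ be smooth
there, with $Q(V_0)\geq0$ on $\{t_1\leq t\leq t_2\}$ for some $t_2>t_1$. Then
there is $w(t)>0$, equal to $1$ near $t_1$, such that $V=V_0w$ satisfies
$Q(V)\geq0$ and $\Delta V\geq w\Delta V_0$ everywhere, and $Q(V)>0$, $\Delta V>0$
on $\{t\geq t_2\}$.
\end{lemma}

\begin{proof}
We have $G\geq0$. A unit vector $X$ has $G(X,X)=0$ only if it lies at a critical
point or equals $\pm\nu$, and in both cases $B(X,X)=P(X,X)>0$. By compactness
there are $C,c>0$ with $CG+B\geq cg$.

Let $\zeta$ be nondecreasing, zero near $t_1$, and equal to $1$ for $t\geq t_2$.
Define $w$ by $w(t_1)=1$ and $w'/w=\Lambda e^{Ct}\zeta$, with $\Lambda>0$. Then
$w''\geq Cw'\geq0$. Equation~\eqref{eq:product} and its trace give
\[
 \frac{Q(V)}V\geq\frac{Q(V_0)}{V_0}+c\,\frac{w'}w\,g,\qquad
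 \frac{\Delta V}V\geq\frac{\Delta V_0}{V_0}+\frac{3c}2\,\frac{w'}w .
\]
It remains to take $\Lambda$ large.
\end{proof}

This argument breaks down at the horizon, where $H$ and $V$ vanish. A
\textit{horizon collar} is a metric $u^2dt^2+\gamma$ on $\Sigma\times[0,t_1]$
such that $u$ and $\gamma$ extend smoothly as even functions of $t$, and such that
the smooth function $H/t$ is positive, including at $t=0$.

\begin{lemma}\label{lem:horizon}
On a horizon collar, $V=u\,(t+\beta t^3)$ satisfies $Q(V)\geq0$ and
$\Delta V\geq0$ near $t=0$ if $\beta$ is large. Moreover $|\nabla V|=1$ at $t=0$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:product} with $V_0=u$. Let $e,e'$ be unit vectors tangent to the
leaves, and write $H=H_1t+O(t^3)$ with $H_1>0$. We have $G=\gamma/u^2$ and
$B(\nu,\nu)=H/u$. Since $\nabla^2t(\nu,e)=e(1/u)$, we have $B(\nu,e)=0$. By
parity $B(e,e')$ and $Q(u)(\nu,e)$ are $O(t)$, and by~\eqref{eq:var}
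and~\eqref{eq:Qnn}, $Q(u)(\nu,\nu)=-H_1+O(t^2)$. Hence the components are
\[
\begin{array}{c|ccc}
 &(\nu,\nu)&(\nu,e)&(e,e')\\ \hline
 Q(ut)&O(t^3)&O(t^2)&O(t)\\
 Q(ut^3)&2H_1t^3+O(t^5)&O(t^4)&6t\gamma(e,e')/u+O(t^3).
\end{array}
\]
In the frame $\nu/t,e_1,e_2$, the tensor $Q(ut)/t$ is therefore bounded, and
$Q(ut^3)/t$ is uniformly positive definite for small $t$. Likewise
$\Delta(ut)=O(t)$ and $\Delta(ut^3)=6t/u+O(t^3)$. As $Q$ and $\Delta$ are linear,
the inequalities follow. The last assertion is immediate.
\end{proof}

We turn to the outer end. For $g=dr^2/f(r)+r^2\gammab$ and $V=V(r)$, put
$Z=\sqrt f\,V'/V$. Then
\begin{equation}\label{eq:round}
 R=\frac{2\left(1-(rf)'\right)}{r^2},\qquad
 D\equiv\frac{\Delta V}V=\sqrt f\,Z'+Z^2+\frac{2\sqrt f\,Z}r ,
\end{equation}
and the radial and tangential eigenvalues of $Q/V$ are
\begin{equation}\label{eq:eig}
 \frac R2+\Pi,\qquad D+\frac R4-\frac\Pi2,\qquad\text{where }\
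 \Pi=\frac{2\sqrt f\,Z}r-\frac{1-f}{r^2}.
\end{equation}
The next lemma smooths a thin shell, in the manner of Perelman's gluing
argument~\cite{P}.

\begin{lemma}\label{lem:shell}
Let $m>0$ and $0<b_0<1$. Suppose that near $r=2m$ we have
$g=dr^2/b_0+r^2\gammab$ and $V=V(r)>0$, with $Q>0$ and $\Delta V>0$. Then there
is $r_*>2m$ such that $(g,V)$ can be continued from $r\leq r_*$ to all larger
$r$, with $R\geq0$, $Q\geq0$, $\Delta V\geq0$, so that for large $r$ the metric is
the Schwarzschild metric of mass $m$ and $V$ is a constant multiple of
$\sqrt{1-2m/r}$.
\end{lemma}

\begin{proof}
Let $Z_0$ belong to the given pair. The Schwarzschild values are $f_m=1-2m/r$ and
$Z_m=m/(r^2\sqrt{f_m})$. As $r\downarrow2m$ we have $f_m\to0$ and $Z_m\to\infty$.
So we can fix an interval $I=[r_*,r_*+\varepsilon_0]$, with $r_*>2m$, on which
$f_m<b_0$ and $Z_m>Z_0$. For a function $\zeta(r)$ increasing from $0$ to $1$ in
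$I$, set
\[
 f=(1-\zeta)b_0+\zeta f_m,\qquad Z=(1-\zeta)Z_0+\zeta Z_m,
\]
and recover $V$ by integrating $V'/V=Z/\sqrt f$.

Let $E$ be any of the four quantities $R$, $D$, and the two
eigenvalues~\eqref{eq:eig}. It has the form
$E=\zeta'E_1(r,\zeta)+E_0(r,\zeta)$, with $E_0,E_1$ smooth on $I\times[0,1]$. For
$R$ and $D$ the coefficient $E_1$ is $2(b_0-f_m)/r$ and $\sqrt f\,(Z_m-Z_0)$,
respectively, and $\Pi$ does not contain $\zeta'$. So $E_1>0$ in all four cases.
Also $E_0(r,0)>0$ by hypothesis, and $E_0(r,1)=0$ because the Schwarzschild
spacetime is vacuum. Hence there are $\zeta_0\in(0,1)$ and $C$ such that
$E_0>0$ for $\zeta\leq\zeta_0$, and $E_0\geq-C(1-\zeta)E_1$ throughout. It thus
suffices to have $\zeta'\geq C(1-\zeta)$ wherever $\zeta\geq\zeta_0$.

Take a smooth step function $\Theta$, equal to $0$ for $x\leq0$ and to $1$ for
$x\geq1$, with $\Theta'>0$ on $(0,1)$ and $\Theta=1-e^{-1/(1-x)}$ just below
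$x=1$. Then $\Theta'/(1-\Theta)$ has a positive lower bound where
$\zeta_0\leq\Theta<1$. The function $\zeta=\Theta((r-r_*)/\varepsilon)$ is as
required for small $\varepsilon$.
\end{proof}

We close the section with the necessary conditions. The monotonicity used below
is a form of the Raychaudhuri equation, and appears in Brendle's work~\cite{B}.
For the outermost property compare~\cite{BF}. The horizon is \textit{strictly
stable} if $J=-\Delta_h-\Ric(\nu,\nu)$ has positive first eigenvalue on each
component. By the Gauss equation, $J=L-R/2$.

\begin{lemma}\label{lem:nec}
If a static black hole satisfies $Q\geq0$, then the interior of $M$ contains no
closed minimal surface, and $\Sigma$ is strictly stable.
\end{lemma}

\begin{proof}
The metric $g/V^2$ is complete on the interior of $M$. Its parallel surfaces move
with lapse $u=V$, so that~\eqref{eq:var} and~\eqref{eq:Qnn} give
\[
 \D_t(H/V)=-|\chi|^2-Q(\nu,\nu)/V\leq0 .
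\]
Let $S'$ be a closed surface in the interior, and let $S$ be a large coordinate
sphere enclosing it, with $H/V\geq c>0$ on $S$. Take a shortest
$g/V^2$-geodesic from $S'$ to $S$. The surfaces parallel to $S'$ and those
parallel to $S$ are smooth near its interior points. Orient both families by the
direction of the geodesic. At the midpoint the two surfaces touch, and by the
triangle inequality the first lies behind the second. So the first has mean
curvature at least that of the second. Applying the monotonicity to each half of
the geodesic, we find that $H/V\geq c$ on $S'$ at the initial point. In
particular $S'$ is not minimal.

Now let $J\phi=\mu\phi$ on a component of $\Sigma$, with $\phi>0$. Put
$t=s/\phi$, where $s$ is the distance from that component. Then $u=\phi$ at
$t=0$, and by~\eqref{eq:var} and parity $H=\mu\phi t+O(t^3)$. Take
$S'=\{t=\varepsilon\}$, with $S$ fixed. The geodesic leaves $S'$ outward, since
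otherwise it would have to cross $S'$ again. As $V$ is comparable to
$\varepsilon$ on $S'$, the assumption $\mu\leq0$ would give
$c\leq O(\varepsilon^2)$, which is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of part (ii) of the Main Theorem]
Since $R\geq0$ we have $L\geq J$, so $\lambda_1>0$. Bray's theorem~\cite{Br}
states that an asymptotically flat three-manifold with $R\geq0$, whose boundary
$\Sigma$ is compact and minimal and which contains no other closed minimal
surface, has $m\geq\sqrt{|\Sigma|/16\pi}$, with equality only for the exterior
Schwarzschild metric. It applies by Lemma~\ref{lem:nec}.
\end{proof}

\section{Constructing the spacetime}

When $N>1$ the leaves must merge, and to reach the optimal mass they must do so
with almost no gain in area. We achieve this by making the spheres long and thin
and joining them end to end. The local model for a junction is a Kaluza--Klein
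bubble of the kind studied by Witten~\cite{W} and by Brill and
Horowitz~\cite{BH}.

\begin{lemma}\label{lem:merge}
Let $a_1,\dots,a_N>0$ and $a>\sum a_i$. Let $W$ be a closed ball with $N$ open
balls removed. There are a metric on $W$ with $R>0$ and a smooth function
$y:W\to[0,4]$, with regular values $0$ and $4$, such that:
\begin{enumerate}
\item[(a)] $\{y=0\}$ consists of the $N$ inner spheres, the $i$-th having area
greater than $a_i$, and $\{y=4\}$ is the outer sphere, of area less than $a$;
\item[(b)] $y$ is mean convex on $\{y>0\}$, and $H/y$ is smooth and positive near
$y=0$;
\item[(c)] $Lu>0$ on the leaves near $y=0$ and near $y=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth function $F$ on $[2,\infty)$ with
\[
 F(2)=0,\qquad F\equiv1\ \text{ on }[3,\infty),\qquad (s^2F')'<0\ \text{ on }[2,3).
\]
For instance, on $[2,3)$ take $F'$ to be a suitable multiple of
$s^{-2}e^{-1/(3-s)}$. Then $F'$ is positive and strictly decreasing on $[2,3)$.
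Consider
\[
 \frac{ds^2}F+F\,d\theta^2+s^2d\psi^2,
\]
where $\psi$ has period $2\pi$ and $\theta$ has period $\ell=4\pi/F'(2)$. With
this period the $\theta$-circle closes off smoothly at $s=2$. The scalar
curvature is $-(s^2F')'/s^2$, which is positive for $s<3$. For $s\geq3$ the
metric is $dz^2+dy^2+d\theta^2$, where $z=s\cos\psi$ and $y=s\sin\psi$.

Let $\sigma_1=ds^2/F+F\,d\theta^2$ and $\sigma_2=s^2d\psi^2$. From
\[
 \nabla^2s=\frac{F'}2\sigma_1+\frac Fs\sigma_2,\qquad
 \nabla^2\psi=-\frac{ds\otimes d\psi+d\psi\otimes ds}s
\]
we obtain
\begin{gather*}
 \nabla^2y=\sin\psi\left(\frac{F'}2\sigma_1-\frac{1-F}s\sigma_2\right),\\
 P(y)=yP_0,\qquad
 sP_0=\left(\frac{F'}2-\frac{1-F}s\right)\sigma_1+F'\sigma_2 .
\end{gather*}
For $s<3$ we have $1-F<(3-s)F'\leq sF'/2$, so $P_0$ is positive definite there.
Since $|\nabla y|^2=F\sin^2\psi+\cos^2\psi$, the only critical point with
$y\geq0$ is $s=2$, $\psi=\pi/2$. It is nondegenerate, of index one.

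Now let $S\subset\R^3$ be a smooth convex sphere of revolution about the
$z$-axis, made up of a closed cylinder of circumference $\ell$ and two open caps
on which $\kappa>0$. Choose $z_1<\dots<z_{N-1}$ so that the bands
$|z-z_j|\leq3$ are disjoint and lie in the cylinder. From the product
$S\times\R$, with coordinate $y$ on $\R$, remove the sets
$(z-z_j)^2+y^2<9$. Replace each by a copy of the \textit{bubble} $\{s<3\}$, on
which we put $z=z_j+s\cos\psi$. The result has a smooth metric $g_0$, smooth
functions $z$ and $y$, and an isometric reflection that fixes $z$ and reverses
$y$. Let $W=\{0\leq y\leq4\}$.

The level $y=0$ consists of $N$ spheres, and $W$ is obtained from $N$ cylinders by
attaching $N-1$ one-handles that connect them. So $W$ has the stated topology.
Each bubble replaces a band of area $6\ell$ in the level $y=0$ by two discs of
area $\ell$. Hence this level has total area $|S|-4\ell(N-1)$, while the level
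$y=4$ has area $|S|$. Fix $a_i'>a_i$ with $\sum a_i'<a$. For large $\Lambda$ we
can choose the length of the cylinder and the $z_j$ so that the $i$-th sphere has
area $\Lambda a_i'$. If $\Lambda$ is large enough, $g_0/\Lambda$ satisfies (a),
and so does any nearby metric. The other assertions are scale invariant, so we
work with $g_0$.

To make the inequalities strict, let
\[
 g_\varepsilon=\Phi^4g_0,\qquad \Phi=1+\varepsilon\phi,\qquad \phi=y^2-2z^2 .
\]
We use twice the following fact. If $E_\varepsilon$ is a smooth family of
functions on a compact set, $E_0\geq0$, and $\D_\varepsilon E|_{\varepsilon=0}>0$
wherever $E_0=0$, then $E_\varepsilon>0$ for small $\varepsilon>0$.

First, $\Phi^5R(g_\varepsilon)=\Phi R(g_0)-8\varepsilon\Delta\phi$. The function
$R(g_0)$ is nonnegative. It vanishes only in the product part over the closed
cylinder, and there $\Delta\phi=-2$. So $R(g_\varepsilon)>0$.

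Second, $P(y)$ stays positive definite for small $\varepsilon$ on a fixed open
neighborhood $U$ of the critical points in $W$. On $W\setminus U$ we have
\[
 \Phi^2\,\frac{H(g_\varepsilon)}y=\frac{P_0(\nu,\nu)}{|\nabla y|}
   +\frac{4\varepsilon}\Phi\,\frac{\nu(\phi)}y ,
\]
where the right side is computed in $g_0$, with $P_0=0$ outside the bubbles. The
function $\nu(\phi)$ is odd under the reflection, so $\nu(\phi)/y$ is smooth. The
first term is positive in the bubbles, and outside them $\nu(\phi)/y=2$. This
proves (b).

Finally, $\D_yH>0$ at $y=0$ by (b). Near $y=4$ we have
$H=8\varepsilon y\Phi^{-3}$, so $\D_yH>0$ there too for small $\varepsilon$. Since
$R>0$, Equation~\eqref{eq:par} gives (c).
\end{proof}

We can now prove the general theorem, from which the rest of the Main Theorem
follows.

\begin{theorem}\label{thm:last}
Let $g$ be a horizon collar on $\Sigma\times[0,t_1]$. Let $V_0$ be a smooth odd
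function defined near $t=0$, such that $V_0>0$ and $Q(V_0)\geq0$ for $t>0$, and
such that $|\nabla V_0|$ is a positive constant on each component of $\{t=0\}$.
Let $0<t_0<t_1$, and let $m>0$ be such that the leaf $t=t_0$ has total area less
than $16\pi m^2$.

Then on the complement of $N$ balls in $\R^3$ there is a static black hole which
satisfies the null energy condition, is the Schwarzschild spacetime of mass $m$
outside a compact subset of $M$, and contains $(\Sigma\times[0,t_0],g)$ as a
neighborhood of its horizon. Near the horizon $V$ is a constant multiple of $V_0$.
In addition:
\begin{enumerate}
\item[(S)] if $\Delta V_0\geq0$ for $t>0$, the strong energy condition holds;
\item[(W)] if $R\geq0$ on the collar and $Lu>0$ on the leaf $t=t_0$, the weak
energy condition holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1: the foliation.} Decrease $t_1$ so that the leaf $t=t_1$ lies in
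the interior of the original collar and has area less than $16\pi m^2$, and, in
case (W), so that $Lu>0$ for $t_0\leq t\leq t_1$. Let $a_i$ be the areas of the
components of this leaf. Choose $r_a<2m$ with $a=4\pi r_a^2>\sum a_i$, and take
$W$ from Lemma~\ref{lem:merge}. There are $y_1,c,C>0$ such that on
$\{y\leq y_1\}$ the function $y$ is regular and
\[
 \min(2Lu/u,\,R)\geq c,\qquad H/u\leq Cy .
\]
Fix $y_0\in(0,y_1)$ with $(c/C)\log(y_1/y_0)>1$, and discard the part of $W$
where $y<y_0$. The $i$-th component of $\{y=y_0\}$ has area greater than $a_i$,
because $H>0$.

By Lemma~\ref{lem:connect}, join the $i$-th component of $\{t=t_1\}$ to the
$i$-th component of $\{y=y_0\}$ by a cylinder, for each $i$. Join $\{y=4\}$ in
the same way to the inner sphere of the Euclidean shell $r_a\leq r\leq2m+1$, whose
leaves have $Lu=r^{-2}$. In case (W) all these cylinders are chosen with $Lu>0$.
We obtain a smooth metric on a ball $\Omega$ with $N$ holes. The functions
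$t,y,r$ and the parameters of the cylinders fit together, after adding constants,
to a smooth function on $\Omega$. We call it $t$ again. It is mean convex where
$t>0$.

\textit{Step 2: the scalar curvature.} We apply Lemma~\ref{lem:b} with a function
$b(t)$ that takes values in $[b_0,1]$, where $b_0\in(0,1)$ is chosen below. Moving
outward, $b$ behaves as follows.
\begin{itemize}
\item It equals $1$ for $t\leq t_0$, decreases to $b_0$ on $[t_0,t_1]$, and equals
$b_0$ on the first $N$ cylinders.
\item It increases to $1$ on $y_0\leq y\leq y_1$, with $b'\leq c/(Cy)$. The choice
of $y_0$ makes this possible for every $b_0$.
\item It equals $1$ on the rest of $W$, except in a thin neighborhood of $y=4$ on
which $Lu>0$. There it decreases to $b_0$.
\item It equals $b_0$ on the last cylinder and on the shell.
\end{itemize}
Since $b=1$ near the critical points, the new metric is smooth and $t$ remains
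mean convex for $t>0$. On the shell the metric is $dr^2/b_0+r^2\gammab$.

In case (W) we claim that $R_b\geq0$ if $b_0$ is small. Where $b=1$ identically,
the metric is unchanged and has $R\geq0$. Where $b$ decreases, all three terms in
Lemma~\ref{lem:b} are nonnegative. Where $b$ increases, $R_b\geq c-b'Cy\geq0$. On
the cylinders and the shell, $R_b=2(1-b_0)Lu/u+b_0R$. These pieces were fixed in
Step~1, so this is positive for small $b_0$. If we are not in case (W), we take
$b_0=1/2$.

\textit{Step 3: the potential.} Choose $\delta$ with $3\delta<t_0$ so that $V_0$
is defined for $t\leq3\delta$. Extend $V_0$ from $\{t\leq2\delta\}$ to a smooth
function which is positive on $\Omega\setminus\Sigma$ and equal to $1$ on the
shell. Apply Lemma~\ref{lem:w} on $\{t\geq\delta\}$ with $t_2=2\delta$, and put
$w=1$ for $t\leq\delta$. Then $V=V_0w$ has $Q(V)\geq0$ on $\Omega$, and in case
(S) also $\Delta V\geq0$. On the shell $V$ depends only on $r$, and $Q(V)>0$,
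$\Delta V>0$.

Lemma~\ref{lem:shell} now attaches the Schwarzschild end of mass $m$. Dividing $V$
by a constant, we obtain $V\to1$ at infinity.
\end{proof}

\begin{proof}[Proof of parts (i) and (iii) of the Main Theorem]
We use the collar of~\cite{S1}, written in the variable $t=\sqrt{r-1}$. For a
positive function $v$ on $\Sigma$, let
\[
 g=4(1+t^2)v^2dt^2+(1+t^2)^2h .
\]
Then $H=2t(1+t^2)^{-3/2}/v$, so this is a horizon collar. By~\eqref{eq:par},
\[
 R=\frac2{(1+t^2)^2\,v}\left(L_hv-\frac1v\right).
\]
For (iii) take $v=1$. For (i) let $\phi>0$ be a first eigenfunction of $L_h$ on
each component. Since $\lambda_1>0$, a small multiple of $\phi$ is a subsolution
and a large multiple is a supersolution of $L_hv=1/v$. So this equation has a
smooth positive solution $v$, and with it $R=0$ and $Lu>0$ on the collar.

In both cases Lemma~\ref{lem:horizon} provides $V_0$ with $Q(V_0)\geq0$ and
$\Delta V_0\geq0$. Apply Theorem~\ref{thm:last} with $t_0$ so small that
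$(1+t_0^2)^2|\Sigma|<16\pi m^2$.
\end{proof}

The data of~\cite{S1} form a horizon collar out to any radius, in the variable
$t=\sqrt{r/r_0-1}$, and their large coordinate spheres have $Lu>0$. By
Lemma~\ref{lem:horizon} and Theorem~\ref{thm:last}, each compact part of those
data therefore lies in a static black hole obeying the weak and strong energy
conditions, as claimed in the introduction.

By a \textit{local static black hole} we mean a pair $(g,V)$ defined only near
$\Sigma$, and satisfying there the conditions of the introduction. A
\textit{completion} is a static black hole that agrees with it on a smaller
neighborhood, up to a constant factor in $V$.

\begin{corollary}\label{cor:germ}
A local static black hole with $Q\geq0$ has a completion with $Q\geq0$ if and only
if $\Sigma$ is strictly stable. In that case every mass
$m>\sqrt{|\Sigma|/16\pi}$ occurs, and the weak and strong energy conditions can be
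preserved whenever they hold locally. In particular, a local static vacuum black
hole has a completion obeying these two conditions if and only if $\lambda_1>0$ on
each component.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{lem:nec}. Conversely, let $\phi>0$ satisfy $J\phi>0$, and
put $t=s/\phi$, with $s$ the distance from $\Sigma$. At $t=0$ we have
$\D_tH=J\phi>0$, so a thin neighborhood of $\Sigma$ is a horizon collar. If
$R\geq0$, then $Lu\geq J\phi>0$ at $t=0$, and hence $Lu>0$ nearby. Apply
Theorem~\ref{thm:last} with $t_0$ small. In vacuum $J=L$.
\end{proof}

Finally we treat the dominant energy condition. Here the potential must grow
slowly, and our argument requires a mass above twice the Penrose bound.

\begin{theorem}\label{thm:dec}
Let $h$ be a metric on $\Sphere^2$ with $\kappa>0$, and let
$m>\sqrt{|\Sphere^2|_h/4\pi}$. Then $h$ is the horizon of a static black hole
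which satisfies the dominant and strong energy conditions and is a
Reissner--Nordstr\"om spacetime of mass $m$ outside a compact subset of $M$.
\end{theorem}

\begin{proof}
Choose $r_a<m$ with $4\pi r_a^2>|\Sphere^2|_h$. Lemma~\ref{lem:connect} gives a
path $\gamma(t)$, $0\leq t\leq1$, with $\kappa>0$ and $\Hb>0$, which equals
$(1+t)h$ near $t=0$ and $r^2\gammab$, $r=r_a+t-1$, near $t=1$. Put
\[
 E=-\D_t\Hb-|\chib|^2,\qquad \omega=\divg_\gamma\chib-d\Hb ,
\]
where $d$ is taken along the leaves. Both vanish near $t=1$. Pass to a new
parameter $x$, with $x(0)=0$ and $dx=e^{\Lambda(t)}dt$. This replaces $E$ by
$e^{-2\Lambda}(E+\Lambda'\Hb)$ and $\omega$ by $e^{-\Lambda}\omega$. Take
$\Lambda'\geq0$ large where $E$ or $\omega$ is nonzero, and $\Lambda'=0$ near
$t=1$. In the parameter $x$ we then have
\begin{equation}\label{eq:E}
 E\geq2|\omega|^2/\kappa ,
\end{equation}
and near the end of the path $x=c_1r+c_2$ with $c_1>0$.

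For small $\eta>0$ let
\[
 g=\frac{dx^2}{\eta x}+\gamma,\qquad V=\sqrt{\eta x}.
\]
In terms of the distance $s$ from $x=0$ we have $x=\eta s^2/4$ and $V=\eta s/2$,
so the horizon is regular. Equations~\eqref{eq:var} and~\eqref{eq:Qnn} and the
Gauss and Codazzi equations give, uniformly in $x$,
\begin{gather*}
 \frac{Q(\nu,\nu)}V=\eta xE,\qquad
 \frac{Q(\nu,e)}V=\sqrt{\eta x}\,\omega(e),\qquad
 \frac{Q(e,e')}V=\kappa\gamma(e,e')+O(\eta),\\
 R=2\kappa+O(\eta),\qquad \Delta V/V=\eta\Hb/2 .
\end{gather*}
For small $\eta$ the tangential block of $Q/V$ is at least $\kappa\gamma/2$, so
$Q\geq0$ by~\eqref{eq:E}. The eigenvalues of $Q/V$ are at most
$\kappa+O(\sqrt\eta)$, so $Q\leq RVg$. Also $\Delta V\geq0$.

Divide $V$ by $c_1$. Near $r=r_a$ we then have $g=dr^2/f+r^2\gammab$ and
$V=\sqrt f$, with $f=\eta(c_1r+c_2)/c_1^2$. For pairs of this form define $q(r)>0$
by $(rf)'=1-q^2/r^2$. By~\eqref{eq:round} and~\eqref{eq:eig},
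\[
 R=\frac{2q^2}{r^4},\qquad D=\frac{q^2}{r^4}-\frac{qq'}{r^3},
\]
and the eigenvalues of $Q/V$ are $0$ and $D+R/2$. Both energy conditions
therefore hold provided that
\begin{equation}\label{eq:q}
 0\leq q'\leq q/r .
\end{equation}
Near $r_a$ the derivatives $(rf)'$ and $(rf)''$ are positive and $O(\eta)$. So for
small $\eta$ we have $q<r$ there, and~\eqref{eq:q} holds strictly.

Continue $q$ smoothly to $[r_a,\infty)$ so that~\eqref{eq:q} holds and $q$ is
eventually constant. Then $q<r$ throughout, so $rf$ increases and $f$ stays
positive. The end is Reissner--Nordstr\"om, with mass
\[
 \frac12r_a\left(1-f(r_a)\right)+\frac12\int_{r_a}^\infty\frac{q^2}{r^2}\,dr .
\]
If $q$ levels off before it reaches $r_a$, this is at most $r_a<m$. If $q'=q/r$ on
a long enough interval, it exceeds $m$. Condition~\eqref{eq:q} is preserved by
convex combinations, so some convex combination of these two continuations has
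mass exactly $m$.
\end{proof}

\end{document}
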